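\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{example*}{Example}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tab}{\mathsf{Tab}}
\newcommand{\CT}{\mathsf{CT}}
\newcommand{\row}{\mathsf{row}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inv}{inv}

\title[Singular Macdonald polynomials, skew shapes and arbitrary characteristic]{Singular Nonsymmetric Macdonald Polynomials, Skew Shapes and Arbitrary Characteristic}
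\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colmenarejo and Dunkl proved that the nonsymmetric Macdonald polynomials labeled by quasistaircases are singular, and span an irreducible Hecke module, at suitable complex parameters with $q^mt^n=1$. We extend their theorem to all skew shapes and to all characteristics, in the form of a necessary and sufficient condition. A skew shape module of the affine Hecke algebra occurs among the polynomials exactly when its rows satisfy certain congruences and an explicit list of binomial coefficients vanishes. In characteristic zero every such module is spanned by specialized Macdonald polynomials. In positive characteristic there are new singular polynomials, whose isotypes are not of quasistaircase form. Over any field, and for all $q,t$ that are not both roots of unity, we classify the singular polynomials and determine which of them are Macdonald polynomials.
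\end{abstract}

\maketitle

\section{Introduction}

The affine Hecke algebra $\A$ of type $A_{N-1}$ acts on the space $\PP$ of polynomials in $N$ variables, through the operators $T_i$ and the Cherednik operators $\xi_i$. It also acts on the space $V_\theta$ spanned by the set $\tab_\theta$ of reverse standard Young tableaux (RSYT) of a skew shape $\theta$ with $N$ boxes. The joint eigenvectors of the $\xi_i$ are the nonsymmetric Macdonald polynomials $M_\alpha$ in the first case and the tableaux in the second. For special parameters $(q,t)$, a copy of $V_\theta$ can appear inside $\PP$. When $\theta$ is a partition, the elements of such a copy are \emph{singular}: all the Dunkl operators annihilate them.

Let $m,n\geq1$. We say that a pair $(q,t)$ of nonzero elements of a field has \emph{type} $(m,n)$ if
\[
q^at^b=1\iff (a,b)\in\Z(m,n).
\]
For complex parameters of this type, Colmenarejo and Dunkl \cite[Theorem~1.1]{CD} constructed a basis of singular Macdonald polynomials of isotype $(dn-1,n-1,\dots,n-1,\nu)$, where $1\le\nu<n$. Dunkl \cite{D22} then showed that no other isotypes of nonconstant singular polynomials occur, as he had done for Jack polynomials in \cite{D05}. Further modules spanned by specialized Macdonald polynomials lie in Kasatani's wheel ideal \cite{Ka,KT}, whose labels never have $n$ equal parts. The absence of poles for staircase labels was recently revisited in \cite{CGL}. All of these results are in characteristic zero.

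In this paper we decide when $V_\theta$ embeds in $\PP$, for every skew shape and in every characteristic. As a first example, let $qt^2=1$. Over $\mathbb C$, the $19$ polynomials $M_\alpha$ with $\alpha\ne(0,0,0,3,3,3)$ a rearrangement of $(3,3,3,0,0,0)$ have no poles and span the module of a ribbon. In characteristic $3$, the polynomial $M_{(5,3^3,0^5)}$ is singular of isotype $(5,3,1)$, a shape which is not on the above list for any $n$.

A \emph{skew shape} $\theta=\tau/\mu$ is given by integers $\tau_1\geq\dots\geq\tau_r$ and $\mu_1\geq\dots\geq\mu_r$, possibly negative, with $\mu_h<\tau_h$. Its boxes are the pairs $(h,j)$ with $\mu_h<j\leq\tau_h$. Partitions are the case $\mu=0$. We call $\theta$ \emph{admissible} if
\[
d_0=-\frac{\mu_1}{n},\qquad d_h=\frac{\tau_h-\mu_{h+1}+1}{n}\quad(1\leq h<r)
\]
are nonnegative integers. In that case we put $a_h=m(d_0+\dots+d_{h-1})$. The \emph{label} $\alpha(\S)$ of $\S\in\tab_\theta$ is defined by $\alpha(\S)_i=a_h$ when $i$ lies in row $h$. For the shapes of \cite{CD} these are the quasistaircase labels.

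\begin{Theorem}\label{Main}
Let $\K$ be a field of characteristic $p\geq0$, and let $q,t\in\K^\times$ be not both roots of unity.
\begin{enumerate}
\item[(a)] If $(q,t)$ has type $(m,n)$, the space of singular polynomials is the direct sum of one copy of $V_\tau$ for each admissible partition $\tau$ of $N$ such that
\begin{equation}\label{James}
\binom{d_h}{s}=0\ \text{ in }\K\qquad\text{for }1\leq h<r\text{ and }1\leq s\leq\tau_{h+1}/n.
\end{equation}
\item[(b)] For $\tau$ as in \textup{(a)}, the polynomials $M_{\alpha(\S)}$, $\S\in\tab_\tau$, have no poles at $(q,t)$ if and only if $\tau_2<2n$ and $\tau_3\leq n$. In that case they are a basis of isotype $\tau$ and are singular. No other $M_\alpha$ is singular at $(q,t)$.
\item[(c)] If $q$ has finite order $\ell$, the singular polynomials are the symmetric polynomials in $x_1^\ell,\dots,x_N^\ell$. In all remaining cases they are the constants.
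\end{enumerate}
\end{Theorem}

Here missing parts of $\tau$ are zero. Having \emph{no poles} means that each coefficient is a quotient of integer polynomials in $q,t$ whose denominator is nonzero in $\K$.

For $p=0$, condition \eqref{James} says $\tau_{h+1}<n$, and we recover the theorems of \cite{CD,D22}. For $p>0$, by Lucas's theorem, it says $\tau_{h+1}<np^v$, where $p^v$ is the largest power of $p$ dividing $d_h$. This is the condition found by James \cite[Theorem~24.4]{J} for a Specht module to have a trivial submodule, in the form given by Lyle \cite{Ly} for Hecke algebras at roots of unity. For rational Dunkl operators over $\mathbb C$, a link with such Hecke algebras is provided by monodromy \cite{DJO}. Our proof uses none of these results.

Theorem~\ref{Main} rests on the following statement about skew shapes, which holds over a local ring. We write $\S_1$ for the tableau filled row by row, $\lambda=\alpha(\S_1)$, and $\binom ds_w$ for the Gaussian binomial coefficient.

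\begin{Theorem}\label{Skew}
Let $\PP=R[x_1,\dots,x_N]$, where $R$ is a commutative local ring. Let $q,t\in R^\times$ have type $(m,n)$ in the residue field, and put $w=q^mt^n$. If $\theta$ is not admissible, then $\Hom_\A(V_\theta,\PP)=0$. If $\theta$ is admissible, let $I_\theta\subset R$ be the ideal generated by
\[
1-w^{d_h}\quad(0\leq h<r),\qquad
\binom{d_h}{s}_w\quad(1\leq h<r,\ \ \mu_h-\mu_{h+1}<sn\leq\tau_{h+1}-\mu_{h+1}).
\]
\begin{enumerate}
\item[(a)] Sending $F$ to the coefficient $a$ of $x^\lambda$ in $F(\S_1)$ is an isomorphism from $\Hom_\A(V_\theta,\PP)$ onto $\{a\in R\colon aI_\theta=0\}$.
\item[(b)] If consecutive rows of $\theta$ share at most $n$ columns, then the $M_{\alpha(\S)}$ have no poles and $F(\S)=aM_{\alpha(\S)}$ for all $\S$.
\end{enumerate}
\end{Theorem}

Over a field of characteristic zero none of these binomial coefficients vanishes, because $0<s<d_h$. This gives the following extension of \cite[Theorem~1.1]{CD} in its original setting.

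\begin{Corollary}
Let $(q,t)$ have type $(m,n)$ in a field of characteristic zero. Then $V_\theta$ embeds in $\PP$ if and only if $\theta$ is admissible and none of the intervals $(\mu_h-\mu_{h+1},\,\tau_{h+1}-\mu_{h+1}]$ contains a multiple of $n$. The image is then unique, and the specialized polynomials $M_{\alpha(\S)}$ are a basis of isotype $\theta$ for it.
\end{Corollary}

The paper is organized as follows. Section~\ref{Sec2} collects the background, and Section~\ref{Sec3} describes the specialization. In Section~\ref{Sec4} we show that the leading term of a homomorphism $V_\theta\to\PP$ is forced, and that each obstruction to completing it belongs to a ribbon in two consecutive rows. (Restricting to two rows in order to prove nonexistence is an idea of Dunkl \cite{D05,D22}; here it gives existence as well.) In Section~\ref{Sec5} we compute these obstructions and prove Theorem~\ref{Skew}(a). Section~\ref{Sec6} deals with poles and completes both proofs. Section~\ref{Sec7} contains remarks and examples.

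\section{Background}\label{Sec2}

We follow the notation of \cite{CD}. In particular, operators act on the right, and $[a,b]$ denotes an interval of integers.

\subsection{Combinatorics}

For a composition $\alpha\in\Z_{\geq0}^N$, let $\alpha^+$ be its nonincreasing rearrangement, and put
\[
\inv\alpha=\#\{i<j\colon\alpha_i<\alpha_j\},\qquad
r_\alpha(i)=\#\{k\colon\alpha_k>\alpha_i\}+\#\{k\leq i\colon\alpha_k=\alpha_i\}.
\]
Dominance order on compositions of equal size is denoted by $\succeq$. We write $\alpha\vartriangleright\beta$ if $\alpha^+\succ\beta^+$, or if $\alpha^+=\beta^+$ and $\alpha\succ\beta$.

Rows of a skew shape are numbered from the bottom, and the box $(h,j)$ has content $j-h$. An RSYT is a filling by $1,\dots,N$ which decreases along rows and up columns. The row and the content of the entry $i$ are $\row_\S[i]$ and $\CT_\S[i]$. The filling $\S s_i$ is obtained by exchanging $i$ and $i+1$. In $\S_1$ the entries $N,N-1,\dots,1$ are entered row by row. We use three elementary facts.
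\begin{enumerate}
\item[(T1)] The difference $\CT_\S[i]-\CT_\S[i+1]$ is $1$ if $i,i+1$ share a row and $-1$ if they share a column. Otherwise it has absolute value at least $2$, and $\S s_i\in\tab_\theta$.
\item[(T2)] If $\row_\S[i]<\row_\S[i+1]$, then $i$ lies strictly to the right of $i+1$, so that
\[
\CT_\S[i]-\CT_\S[i+1]\geq1+\row_\S[i+1]-\row_\S[i].
\]
We then call $\S\to\S s_i$ a \emph{step}. A sequence of steps leads from any $\S$ to $\S_1$.
\item[(T3)] The boxes of the entries $N,\dots,k$ are determined by the contents of these entries. The same holds for the entries $1,\dots,k$.
\end{enumerate}

\subsection{The affine Hecke algebra and its representations}

Let $R$ be a commutative ring and $q,t\in R^\times$. The Hecke algebra $\mathcal H_N(t)$ has generators $T_1,\dots,T_{N-1}$, subject to the braid relations and to $(T_i+1)(T_i-t)=0$. The algebra $\A$ is obtained by adjoining commuting invertible elements $\xi_1,\dots,\xi_N$ with
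\begin{equation}\label{cross}
T_i\xi_{i+1}T_i=t\xi_i,\qquad T_i\xi_j=\xi_jT_i\quad(j\neq i,i+1).
\end{equation}
A polynomial in the $\xi_j$ that is symmetric in $\xi_i,\xi_{i+1}$ commutes with $T_i$.

A subset $B\subset[1,N-1]$ divides $[1,N]$ into \emph{blocks}, by cutting after each $b\in B$. Let $\A_B$ be the subalgebra generated by all $\xi_j^{\pm1}$ and the $T_i$ with $i\notin B$. Then $\A$ is free as a right $\A_B$-module, with a basis of elements $T_v$ indexed by shortest coset representatives.

Suppose that $1-t^e$ is a unit for all $e\neq0$. The free module $V_\theta$ on $\tab_\theta$ is an $\A$-module \cite{Ram}, with
\begin{equation}\label{action}
\S\xi_i=t^{\CT_\S[i]}\S,\qquad
\S T_i=\frac{t-1}{1-\rho}\,\S+c\,\S s_i,\qquad \rho=t^{\CT_\S[i+1]-\CT_\S[i]}.
\end{equation}
Here $c=0$ if $i,i+1$ share a row or a column, $c=1$ if $\S\to\S s_i$ is a step, and $c=(1-\rho t)(t-\rho)/(1-\rho)^2$ otherwise. Thus $c$ is a unit whenever $\S s_i\in\tab_\theta$. A \emph{basis of isotype} $\theta$ is the image of $\tab_\theta$ under an injective homomorphism $V_\theta\to\PP$. Over a field, $\mathcal H_N(t)$ is split semisimple under our assumption on $t$, and its irreducible modules are the $V_\tau$ with $\tau$ a partition.

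The action on $\PP=R[x_1,\dots,x_N]$ is given by
\begin{gather*}
fT_i=(1-t)x_{i+1}\frac{f-fs_i}{x_i-x_{i+1}}+t\,fs_i,\qquad f\pi=f(qx_N,x_1,\dots,x_{N-1}),\\
\xi_i=t^{i-1}T_{i-1}^{-1}\cdots T_1^{-1}\pi T_{N-1}\cdots T_i.
\end{gather*}
For $i<j$, let $s_{ij}$ exchange $x_i$ and $x_j$, and put $fG_{ij}=tf+(t-1)x_j(f-fs_{ij})/(x_i-x_j)$. Explicitly,
\begin{equation}\label{G}
x^\alpha G_{ij}=
\begin{cases}
tx^\alpha+(t-1)\sum_{0<e\leq\alpha_i-\alpha_j}x^\alpha(x_j/x_i)^e&\text{if }\alpha_i\geq\alpha_j,\\
x^\alpha+(1-t)\sum_{0<e<\alpha_j-\alpha_i}x^\alpha(x_i/x_j)^e&\text{if }\alpha_i<\alpha_j.
\end{cases}
\end{equation}
Let $\delta_i$ replace $x_i$ by $qx_i$. Since $T_i=s_iG_{i,i+1}$, moving the transpositions to the right gives
\begin{equation}\label{xiG}
\xi_i=t^{i-1}G_{i-1,i}^{-1}\cdots G_{1,i}^{-1}\,\delta_i\,G_{i,N}\cdots G_{i,i+1}.
\end{equation}
Hence $x^\alpha\xi_i$ equals $\zeta_\alpha(i)x^\alpha$ plus $\vartriangleright$-lower terms, where $\zeta_\alpha(i)=q^{\alpha_i}t^{N-r_\alpha(i)}$.

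For a partition $\beta$, the span of the $x^\alpha$ with $\alpha^+\preceq\beta$ is an $\A$-submodule $\PP_{\preceq\beta}$. We define $\PP_{\prec\beta}$ in the same way, and put $Q(\beta)=\PP_{\preceq\beta}/\PP_{\prec\beta}$.

\subsection{Nonsymmetric Macdonald polynomials and singular polynomials}

Over $\mathbb Q(q,t)$, the polynomial $M_\alpha$ is the joint eigenvector of the $\xi_i$ with $\vartriangleright$-leading term $t^{-\inv\alpha}x^\alpha$. This agrees with \cite{CD} up to a monomial in $q,t$. We need two known formulas.

First, if $\alpha_i\neq\alpha_{i+1}$ and $\rho=\zeta_\alpha(i+1)/\zeta_\alpha(i)$, then \cite[Proposition~2.4]{CD}
\begin{equation}\label{MT}
M_\alpha T_i=\frac{t-1}{1-\rho}M_\alpha+c\,M_{\alpha s_i},
\end{equation}
where $c=1$ if $\alpha_i<\alpha_{i+1}$, and $c=(1-\rho t)(t-\rho)/(1-\rho)^2$ otherwise.

Second, let $\beta$ be a partition with conjugate $\beta'$. The evaluation formula \cite{Ch,Ma} states that, up to a monomial in $q,t$,
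\begin{equation}\label{eval}
M_\beta(1,t,\dots,t^{N-1})=\prod_{i=1}^N\prod_{j=1}^{\beta_i}\frac{1-q^jt^{N-i+1}}{1-q^{\beta_i-j+1}t^{\beta'_j-i+1}}.
\end{equation}

The Jucys--Murphy elements are $\phi_N=1$ and $\phi_i=t^{-1}T_i\phi_{i+1}T_i$. A polynomial $f$ is \emph{singular} if $f\xi_i=f\phi_i$ for all $i$. This is equivalent to being annihilated by the Dunkl operators \cite[Lemma~2.7]{CD}. Since the $\phi_i$ also satisfy \eqref{cross}, the singular polynomials form an $\A$-submodule. If $\tau$ is a partition, then $\xi_i$ and $\phi_i$ agree on $V_\tau$ \cite[Proposition~2.1]{CD}.

\section{The admissible shapes and the specialization}\label{Sec3}

Until Section~\ref{Back1}, $R$ is a local ring with residue field $\K$, a bar denotes reduction to $\K$, the pair $(\bar q,\bar t)$ has type $(m,n)$, and $w=q^mt^n$. Thus $1-q^at^b$ is a unit unless $(a,b)\in\Z(m,n)$. In particular $1-t^e$ is a unit for $e\ne0$, and so is $1+t$.

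Let $\OO$ be the localization of the Laurent polynomial ring $\Z[q^{\pm1},t^{\pm1}]$ at the kernel of its map to $\K$. Then $M_\alpha$ has no poles exactly when its coefficients lie in $\OO$. In that case it specializes to $R$.

Let $E$ be an $\A_B$-module on which all the $\xi_i$ are annihilated by a polynomial $\prod_k(X-z_k)$ with $z_k\in R$. All the modules of finite rank below have this property, and extensions inherit it. Factors with different residues $\bar z_k$ are comaximal. By the Chinese remainder theorem, $E$ is therefore the direct sum of \emph{weight spaces} $E_\zeta$, $\zeta\in\K^N$, and $E\mapsto E_\zeta$ is exact. The projection onto $E_\zeta+E_{\zeta s_i}$ is a polynomial in the $\xi_j$ which is symmetric in $\xi_i,\xi_{i+1}$. Hence
\begin{equation}\label{weights}
E_\zeta T_i\subset E_\zeta+E_{\zeta s_i}\qquad(i\notin B).
\end{equation}
By triangularity, each monomial $x^\alpha$ contributes one copy of $R$ to the weight $\bar\zeta_\alpha$. The weight spaces of $V_\theta$ are the lines $R\S$, with the pairwise distinct weights $\zeta_\S=(\bar t^{\,\CT_\S[i]})_{i=1}^N$.

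The next lemma is the critical pair criterion of \cite[Proposition~5.6]{CD}, in our setting.

\begin{Lemma}\label{nopole}
Let $\beta$ be a partition such that $\bar\zeta_\alpha\neq\bar\zeta_\beta$ whenever $\beta\vartriangleright\alpha$. Then $M_\beta$ has no poles, and it spans the weight space of $\PP_{\preceq\beta}$ of weight $\bar\zeta_\beta$.
\end{Lemma}

\begin{proof}
The coefficient of $x^\beta$ maps this weight space isomorphically onto $R$. For $R=\OO$, the element with coefficient $1$ is a joint eigenvector, so it is $M_\beta$. Now specialize.
\end{proof}

\begin{Proposition}\label{spectral}
Let $\theta$ be admissible and $\S\in\tab_\theta$. If $i$ lies in row $h$, then
\[
\zeta_{\alpha(\S)}(i)=w^{d_0+\dots+d_{h-1}}\,t^{\CT_\S[i]}.
\]
Moreover, $M_{\alpha(\S)}$ has no poles if and only if $M_\lambda$ has none.
\end{Proposition}

\begin{proof}
The $a_h$ increase strictly. So if $i$ is in the box $(h,j)$, then
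\[
N-r_{\alpha(\S)}(i)=\sum_{g<h}(\tau_g-\mu_g)+j-\mu_h-1=n(d_0+\dots+d_{h-1})+j-h.
\]
This proves the formula. Along a step, the ratio $\rho$ in \eqref{MT} therefore reduces to $\bar t^{\,e}$ with $|e|\geq2$. Hence $1-\rho$ and $c$ are units of $\OO$, in both directions.
\end{proof}

\section{Leading terms and the minimal set of obstructions}\label{Sec4}

The module $\PP$ is filtered with quotients $Q(\beta)$. In this section we find the partitions $\beta$ for which $\Hom_\A(V_\theta,Q(\beta))$ or $\Ext^1_\A(V_\theta,Q(\beta))$ can be nonzero.

For a partition $\beta$ and $B\subset[1,N-1]$, put
\[
\Phi_B(\beta)=\{\alpha\colon\alpha^+\preceq\beta,\ \ \alpha_1+\dots+\alpha_b=\beta_1+\dots+\beta_b\text{ for }b\in B\}.
\]
Equivalently, on each block the rearranged restriction of $\alpha$ is dominated by the restriction of $\beta$. Let $X_B(\beta)$ be the span of the corresponding monomials, and let $\pr_B\colon\PP_{\preceq\beta}\to X_B(\beta)$ delete all other monomials.

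\begin{Lemma}\label{face}
There is an action of $\A_B$ on $X_B(\beta)$ for which $\pr_B$ is $\A_B$-linear. The $T_i$ act as usual. For $i$ in a block $[b+1,b']$, the element $\xi_i$ acts as $t^{N-b'}$ times the $(i-b)$-th Cherednik operator in the variables $x_{b+1},\dots,x_{b'}$.
\end{Lemma}

\begin{proof}
Operators involving the variables of a single block preserve the partial sums at $B$. Let $i<j$ lie in different blocks.

If $\alpha_i\geq\alpha_j$, every exponent in \eqref{G} has partial sums at most those of $\alpha$. If $\alpha_i<\alpha_j$, every exponent is a convex combination of $\alpha$ and $\alpha s_{ij}$ with positive weight on $\alpha$. The partial sums of $\alpha$ and $\alpha s_{ij}$ are at most those of $\beta$, so in both cases a strict inequality for $\alpha$ persists. Thus $G_{ij}$ preserves $\ker\pr_B$.

If $\alpha\in\Phi_B(\beta)$, then $\alpha_i\geq\alpha_j$, and $x^\alpha G_{ij}\equiv tx^\alpha$ modulo $\ker\pr_B$. So in \eqref{xiG} each $G_{ij}$ joining two blocks may be replaced by $t$.
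\end{proof}

Let $B(\beta)=\{b\colon\beta_b>\beta_{b+1}\}$. The module $\chi_\beta=X_{B(\beta)}(\beta)=Rx^\beta$ has rank one. On it $T_i=t$ for $i\notin B(\beta)$, and $\xi_i=\zeta_\beta(i)$.

\begin{Lemma}\label{Shapiro}
Let $B=B(\beta)$. For every $\A$-module $V$, restriction followed by $\pr_B$ gives isomorphisms $\Ext^k_\A(V,Q(\beta))\cong\Ext^k_{\A_B}(V,\chi_\beta)$, for $k\geq0$.
\end{Lemma}

\begin{proof}
In $Q(\beta)$, the element $x^\alpha T_i$ equals $x^{\alpha s_i}$, $tx^\alpha$ or $tx^{\alpha s_i}+(t-1)x^\alpha$, according as $\alpha_i$ is greater than, equal to or less than $\alpha_{i+1}$. So the $T_i$ are self-adjoint for the form $\langle x^\alpha,x^\gamma\rangle=\delta_{\alpha\gamma}t^{\inv\alpha}$. If $v$ is the shortest permutation with $\beta v=\alpha$, it follows that $\langle fT_{v^{-1}},x^\beta\rangle=\langle f,x^\alpha\rangle$. Hence the map $Q(\beta)\to\Hom_{\A_B}(\A,\chi_\beta)$ induced by $\pr_B$ is an isomorphism. Since $\A$ is free over $\A_B$, Shapiro's lemma applies.
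\end{proof}

\begin{Proposition}\label{leading}
If $\beta$ is a partition and $\bar\zeta_\beta$ is a weight of $V_\theta$, then $\theta$ is admissible and $\beta=\lambda$. Consequently $\Hom_\A(V_\theta,\PP)=0$ for inadmissible $\theta$. For admissible $\theta$, we have
\[
\Hom_\A(V_\theta,\PP)=\Hom_\A(V_\theta,\PP_{\preceq\lambda})\hookrightarrow\Hom_\A(V_\theta,Q(\lambda)).
\]
The coefficient of $x^\lambda$ in the image of $\S_1$ identifies the last module with the set of $a\in R$ such that $(1-w^{d_h})a=0$ for $0\leq h<r$.
\end{Proposition}

\begin{proof}
If $\bar\zeta_\beta(k)=\bar t^{\,c_k}$ for all $k$, then the assumption on $(\bar q,\bar t)$ and the inequalities $\beta_k\geq\beta_{k+1}$ give
\begin{equation}\label{slope}
\beta_k=\frac mn(N-k-c_k)\in m\Z_{\geq0},\qquad c_k\leq c_{k+1}+1.
\end{equation}
If $c=\CT_\S$, then by (T2) no step can be applied to $\S$, so $\S=\S_1$. For $k$ in row $h$ we have $N-k-c_k=n(d_0+\dots+d_{h-1})$. Thus \eqref{slope} says that $\theta$ is admissible and $\beta=\lambda$.

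By Lemma~\ref{Shapiro}, $\Hom_\A(V_\theta,Q(\beta))=0$ in every other case. This gives the statements about $\PP$. Finally, $R\S_1$ is a direct summand of $V_\theta$ over $\A_{B(\lambda)}$, on which the $T_i$ act by $t$. The other tableaux have weights different from $\bar\zeta_\lambda$. So a homomorphism to $\chi_\lambda$ is an element $a$ annihilated by all $\zeta_\lambda(i)-t^{\CT_{\S_1}[i]}$. Apply Proposition~\ref{spectral}.
\end{proof}

From now on $\theta$ is admissible. Suppose that rows $h$ and $h+1$ both meet column $j$, that is, $\mu_h<j\leq\tau_{h+1}$. The boxes $(h,j')$ with $j'\geq j$ and $(h+1,j')$ with $j'\leq j$ form a ribbon with $d_hn$ consecutive contents. Their entries in $\S_1$ form an interval $J_{h,j}$.

\begin{Definition}
The pair $(h,j)$ is \emph{resonant} if $j-\mu_{h+1}=sn$ for an integer $s$. In that case $0<s<d_h$. We let $\beta^{h,j}$ be the partition which equals $a_h+sm$ on $J_{h,j}$ and agrees with $\lambda$ elsewhere.
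\end{Definition}

In other words, $\beta^{h,j}$ is obtained by averaging $\lambda$ over $J_{h,j}$.

\begin{Proposition}\label{ext}
If $\beta\neq\lambda$ and $\Ext^1_\A(V_\theta,Q(\beta))\neq0$, then $\beta=\beta^{h,j}$ for a resonant pair $(h,j)$.
\end{Proposition}

\begin{proof}
Let $B=B(\beta)$. By Lemma~\ref{Shapiro} there is a nonsplit extension $0\to\chi_\beta\to E\to V_\theta\to0$ of $\A_B$-modules. By Proposition~\ref{leading}, $\bar\zeta_\beta$ is not a weight of $V_\theta$. So the sum of the other weight spaces of $E$ is a complement to $\chi_\beta$, and it cannot be a submodule. By \eqref{weights}, we get $\bar\zeta_\beta=\zeta_\S s_i$ for some $\S$ and some $i\notin B$. Since $\zeta_\beta(i)=t\zeta_\beta(i+1)$, fact (T1) shows that $i+1$ and $i$ occupy boxes $(h,j)$ and $(h+1,j)$ of $\S$.

Now \eqref{slope} holds for the content vector $c$ of $\S s_i$. By (T2), the rows of $\S$ weakly increase along $N,\dots,i+2$ and along $i-1,\dots,1$. Whenever the entries concerned exist, we also get
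\[
\CT_\S[i+1]-\CT_\S[i+2]\leq2,\qquad\CT_\S[i-1]-\CT_\S[i]\leq2.
\]
By (T2) again, $\row_\S[i+2]\leq h+1$ and $\row_\S[i-1]\geq h$. Therefore the entries $N,\dots,1$ of $\S s_i$ fill, in this order:
\begin{itemize}
\item the rows below $h$, and the part of row $h$ to the left of column $j$;
\item the ribbon, by increasing content;
\item the rest of row $h+1$, and the higher rows.
\end{itemize}
By \eqref{slope}, $\beta$ agrees with $\lambda$ outside $J_{h,j}$, is constant on $J_{h,j}$, and has the same size as $\lambda$. The constant is thus $a_h+m(j-\mu_{h+1})/n$. It lies in $m\Z$, so $(h,j)$ is resonant.
\end{proof}

For quasistaircase shapes, the fillings $\S s_i$ in this proof are the fillings $\Theta_{h,j}$ of \cite[Section~5]{CD}. None of the corresponding pairs is resonant, because the rows above the first have fewer than $n$ boxes.

\section{The obstruction attached to a ribbon}\label{Sec5}

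Fix a resonant pair $(h,j)$. Write $J=J_{h,j}$, $\beta=\beta^{h,j}$, $B=B(\beta)$, $d=d_h$ and $sn=j-\mu_{h+1}$. Then $J$ is a block, and $\lambda$ is constant on each of the other blocks. Put
\[
X=X_B(\lambda),\qquad Y=\pr_B(\PP_{\prec\lambda}),\qquad\kappa=\big((dm)^{sn},0^{(d-s)n}\big).
\]
After division by a monomial, $X$ is the module $\PP_{\preceq\kappa}$ in the $dn$ variables indexed by $J$. By Lemma~\ref{face}, the $\xi_i$ with $i\in J$ act as a common unit multiple of its Cherednik operators. The generators belonging to the other blocks act by the scalars $\zeta_\lambda(i)$ and $t$.

\begin{Lemma}\label{ribbon}
Let $\alpha\in\Phi_B(\lambda)$, and suppose that $\bar\zeta_\alpha$ is a rearrangement of $\bar\zeta_\lambda$ on $J$. Then $\alpha^+=\lambda$ or $\alpha=\beta$. Moreover, $\chi_\beta=Rx^\beta$ is a direct summand of the $\A_B$-module $Y$.
\end{Lemma}

\begin{proof}
The entries of $\bar\zeta_\kappa$ are the distinct powers $\bar t^{\,c}$ with $-sn\leq c<(d-s)n$. Let $\gamma\preceq\kappa$ be a partition for which $\bar\zeta_\gamma$ has the same entries. Read from right to left, their exponents are $c_e=e-n\gamma_{dn-e}/m$, for $0\leq e<dn$. They satisfy
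\[
c_0\leq0,\qquad c_{dn-1}\geq-1,\qquad c_{e+1}\leq c_e+1.
\]
Since they are distinct, the sequence stays below $c_0$ after its first descent. So it begins with $c_0,c_0+1,\dots,(d-s)n-1$.

If this is the whole sequence, then $\gamma$ is constant. Otherwise $-1\leq c_{dn-1}<c_0\leq0$. Then $c_0=0$ and $\gamma$ has $(d-s)n$ zero parts. Its other parts are at most $dm$, so $\gamma=\kappa$.

By \eqref{weights}, the weight spaces of $Y$ whose weights are not rearrangements of $\bar\zeta_\lambda$ on $J$ add up to a submodule. By the first assertion, it is a complement to $\chi_\beta$.
\end{proof}

\begin{Proposition}\label{local}
Let $F_0\colon V_\theta\to X/Y$ be $\A_B$-linear, and let $a$ be the coefficient of $x^\lambda$ in $F_0(\S_1)$. Then $F_0$ lifts to an $\A_B$-linear map $V_\theta\to X$ if and only if $a\binom ds_w=0$.
\end{Proposition}

\begin{proof}
Let $W$ be the set of RSYT which agree with $\S_1$ outside $J$. By (T3), a tableau whose weight occurs in $X$ belongs to $W$. The weights of the tableaux in $W$ are rearrangements of $\bar\zeta_\lambda$ on $J$, and they differ from $\bar\zeta_\beta$ by Proposition~\ref{leading}. By Lemma~\ref{ribbon}, $V_\theta$ and $Y$ therefore have no common weight. So $F_0$ has a unique lift $F$ commuting with the $\xi_i$.

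We must decide when all the elements
\[
\Delta=F(\S)T_i-F(\S T_i)\in Y\qquad(i\notin B)
\]
vanish. They do vanish unless $\S\in W$ and $i,i+1\in J$. Indeed, the tableaux outside $W$ span an $\A_B$-submodule killed by $F$, and the $T_i$ of the other blocks act by $t$ on $W$ and on $X$.

In the remaining case, $\Delta$ has components only in the weights $\zeta_\S$ and $\zeta_\S s_i$. By Lemma~\ref{ribbon}, $\Delta=0$ unless $\zeta_\S s_i=\bar\zeta_\beta$. If this equality holds, then $i,i+1$ share a column, and
\begin{equation}\label{defect}
\Delta=F(\S)(T_i+1)\in Rx^\beta.
\end{equation}

Define $\ev\colon X\to R$ by giving the variables indexed by $J$ the values $1,t,\dots,t^{dn-1}$, and the other variables the value $1$. Since $x_{i+1}-tx_i$ divides $fT_i-tf$, we have $\ev(fT_i)=t\ev(f)$ for $i,i+1\in J$. The set $W$ is connected by steps, and $\Delta=0$ along steps in either direction. By \eqref{action}, all the elements $\ev F(\S)$ with $\S\in W$ thus generate the same ideal.

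If $\ev F(\S_1)=0$, then $\ev\Delta=0$ in \eqref{defect}. Since $\ev x^\beta$ is a unit, $\Delta=0$. Conversely, suppose that $F$ is $\A_B$-linear. Choose $\S\in W$ with consecutive entries in $(h,j)$ and $(h+1,j)$. Then $(1+t)\ev F(\S)=0$, so $\ev F(\S_1)=0$.

It remains to compute $\ev F(\S_1)$. The entries of $\bar\zeta_\kappa$ are distinct, so Lemma~\ref{ribbon} shows that Lemma~\ref{nopole} applies to $\kappa$. Hence $F(\S_1)$ is a monomial times $aM_\kappa$. By \eqref{eval}, the value of $M_\kappa$ is, up to units of $\OO$,
\[
\prod_{i=1}^{sn}\prod_{k=1}^{dm}\frac{1-q^kt^{dn-i+1}}{1-q^kt^i}.
\]
The nonunit factors of the numerator are $1-w^e$ for $d-s<e\leq d$. Those of the denominator are $1-w^e$ for $1\leq e\leq s$. So $\ev F(\S_1)$ is a unit times $a\binom ds_w$.
\end{proof}

\subsection{Back to Theorem~\ref{Skew}}

\begin{proof}[Proof of Theorem~\ref{Skew}\textup{(a)}]
Let $F_0\in\Hom_\A(V_\theta,Q(\lambda))$ correspond to $a\in R$. By Proposition~\ref{leading}, it suffices to decide when $F_0$ lifts to $\PP_{\preceq\lambda}$. Let $\eta\in\Ext^1_\A(V_\theta,\PP_{\prec\lambda})$ be the obstruction.

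For each resonant pair, $\pr_B$ maps the sequence $0\to\PP_{\prec\lambda}\to\PP_{\preceq\lambda}\to Q(\lambda)\to0$ to the sequence $0\to Y\to X\to X/Y\to0$. The image $\eta_{h,j}\in\Ext^1_{\A_B}(V_\theta,Y)$ of $\eta$ is therefore the obstruction to lifting the induced map $V_\theta\to X/Y$. By Proposition~\ref{local}, all the $\eta_{h,j}$ vanish if and only if $aI_\theta=0$. We must show that $\eta\neq0$ forces some $\eta_{h,j}\neq0$.

List the partitions $\prec\lambda$ as $\beta^{(1)},\beta^{(2)},\dots$, in an increasing order compatible with dominance. Let $\PP^{(v)}$ be the submodule spanned by the $x^\alpha$ with $\alpha^+$ among the first $v$. Choose the least $v$ such that $\eta$ comes from a class $\eta'\in\Ext^1_\A(V_\theta,\PP^{(v)})$, and put $\beta=\beta^{(v)}$. By minimality, $\eta'$ has nonzero image in $\Ext^1_\A(V_\theta,Q(\beta))$. By Proposition~\ref{ext}, $\beta=\beta^{h,j}$ for a resonant pair.

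Every $\alpha\in\Phi_B(\lambda)$ other than $\beta$ satisfies $\alpha^+\succ\beta$. So the restriction of $\pr_B$ to $\PP^{(v)}$ is the composite
\[
\PP^{(v)}\longrightarrow Q(\beta)\longrightarrow\chi_\beta\longrightarrow Y.
\]
The image of $\eta'$ stays nonzero under the second map by Lemma~\ref{Shapiro}, and under the third by Lemma~\ref{ribbon}. Hence $\eta_{h,j}\neq0$.
\end{proof}

\section{Critical pairs and poles}\label{Sec6}

We now compare the polynomials just constructed with the Macdonald polynomials.

\begin{Proposition}\label{critical}
Let $\theta$ be admissible. Suppose that $\tau_{h+1}-\mu_h\leq n$ for $1\le h<r$, or that $\theta$ is a partition with $\tau_2<2n$ and $\tau_3\leq n$. If $\alpha^+\preceq\lambda$ and $\bar\zeta_\alpha=\bar\zeta_\lambda$, then $\alpha=\lambda$.
\end{Proposition}

\begin{proof}
Give the box containing $i$ in $\S_1$ the \emph{value} $\alpha_i$ and the \emph{place} $N-r_\alpha(i)\in[0,N-1]$, and list the boxes by place. A box with place $e$ and content $c$ satisfies $c\equiv e\pmod n$ and has value $m(e-c)/n$. The values weakly increase along the list. By dominance, the first $e$ values add up to at least the sum of the $e$ smallest parts of $\lambda$.

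Call a maximal string of boxes of equal value a \emph{run}. Within a run, the contents increase by $1$, and the rows weakly increase by the definition of $r_\alpha$. From the end of a run to the start of the next, the content changes by $1-un$ for some $u\geq1$.

Suppose that the first $h-1$ runs are the first $h-1$ rows, with values $a_1,\dots,a_{h-1}$. We show that the next run is row $h$, with value $a_h$. The last box of row $h$ is the only remaining box of maximal content, so it ends a run $Z$ contained in row $h$. Let $c$ be the first content in $Z$.

If $Z$ is the next run, dominance shows that its value is at least $a_h$. This forces $Z$ to be the whole row, with value $a_h$. Otherwise the box just before $Z$ has content at least $c+n-1$, so it lies above row $h$. Then $\tau_{h+1}-h-1\geq c+n-1\geq\mu_h-h+n$, which gives $\tau_{h+1}-\mu_h>n$.

It remains to exclude this last situation when $\theta$ is a partition, $h=1$, $n<\tau_2<2n$ and $\tau_3\leq n$. Here $n\geq2$. The contents of row $2$ lie in $[-1,2n-3]$, and those of the higher rows are at most $n-3$. So the run $Z'$ before $Z$ ends in row $2$ with content $c+n-1$, and $0\leq c\leq n-2$. It lies in rows $1$ and $2$, and starts with a content $c'\geq-1$.

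The boxes outside $Z$ of content at least $n-2$ lie in row $2$, so their contents are distinct. If $Z'$ were not the first run, the earlier contents would rise from at most $0$ to at least $c'+n-1$, by steps of at most $1$. They would then include $\max(c',n-2)$, which also occurs in $Z'$. So $Z'$ is first. Thus $c'\le0$ and $n\mid c'$, which gives $c'=0$.

The runs $Z'$ and $Z$ contain $\tau_1+n$ boxes. The contents left in rows $1$ and $2$ are $[-1,c-1]\cup[c+n,\tau_2-2]$. The next box has content congruent to $-1$ modulo $n$, hence at most $-1$. So all the remaining values are at least $(d_1+1)m$. If $r=2$, this exceeds $\lambda_1$, a contradiction.

If $r\geq3$, then $\tau_2=2n-1$ and $\lambda_1=(d_1+r-1)m$, so at most $r-1$ runs remain. Each of the boxes $(2,1),\dots,(r,1)$ starts a run, since no box in the same or a lower row has smaller content. So exactly $r-1$ runs remain. The first has value $(d_1+1)m$, and hence starts at $(2,1)$. The others lie above row $2$, so this run begins with the $n-1$ remaining boxes of rows $1$ and $2$. It stops there, because no higher row contains the content $n-2$.

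The first $\tau_1+\tau_2$ boxes therefore fill rows $1$ and $2$. By the formula for the values, these add up to the sum of the $\tau_1+\tau_2$ smallest parts of $\lambda$. The last of these values is $(d_1+1)m>a_2$. Removing it contradicts dominance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Skew}\textup{(b)}]
We argue under either hypothesis of Proposition~\ref{critical}. By Lemma~\ref{nopole}, $M_\lambda$ has no poles and $F(\S_1)=aM_\lambda$. By Proposition~\ref{spectral}, no $M_{\alpha(\S)}$ has a pole, and along steps the coefficients in \eqref{action} and \eqref{MT} agree modulo $I_\theta$. Since $aI_\theta=0$, reversing the steps from $\S$ to $\S_1$ gives $F(\S)=aM_{\alpha(\S)}$.
\end{proof}

For partitions, the hypothesis of Proposition~\ref{critical} is sharp.

\begin{Proposition}\label{poles}
If $\tau$ is an admissible partition with $\tau_2\geq2n$ or $\tau_3>n$, then $M_\lambda$ has a pole.
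\end{Proposition}

\begin{proof}
Apply Lemma~\ref{face} over $\mathbb Q(q,t)$, with $B=[1,k]$. It shows that the coefficient of $x_1^{\lambda_1}\cdots x_k^{\lambda_k}$ in $M_\lambda$ is $M_\gamma$, where $\gamma=(\lambda_{k+1},\dots,\lambda_N)$. So it suffices to find such a $\gamma$ for which \eqref{eval} does not lie in $\OO$. Put $d=d_1$.

If $\tau_2\geq2n$, take $\gamma=((dm)^{2n},0^{dn-1})$. Otherwise $n\geq2$ and $\tau_2=2n-1$, and we take $\gamma=(((d+2)m)^{n+1},(dm)^{2n-1},0^{dn-1})$. Up to units of $\OO$, the respective values of \eqref{eval} are
\[
\frac{1-w^d}{(1-w)(1-w^2)}\qquad\text{and}\qquad\frac{(1-w^d)(1-w^{d+2})}{(1-w)^2(1-w^3)}.
\]
The ring $\OO$ is factorial, and $1-w$ is not a unit in it. A prime factor of $1-w$ divides no nonzero integer, so it divides each $1-w^e$ with $e\geq1$ to the same order. Hence neither value lies in $\OO$.
\end{proof}

\subsection{Back to Theorem~\ref{Main}}\label{Back1}

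\begin{proof}[Proof of Theorem~\ref{Main}]
(a) Since $t$ is not a root of unity, the space of singular polynomials is a direct sum of modules $V_\tau$. As $\xi_i=\phi_i$ on $V_\tau$, the multiplicity of $V_\tau$ is $\dim\Hom_\A(V_\tau,\PP)$. Apply Theorem~\ref{Skew} with $R=\K$, where $w=1$.

(b) The first two assertions follow from the proof of Theorem~\ref{Skew}(b), together with Propositions~\ref{spectral} and~\ref{poles}.

Now let $M_\alpha$ have no poles and be singular. By (a), the weight spaces of the singular polynomials are lines. So $M_\alpha=F(\S)$ for some embedding $F\colon V_\tau\to\PP$ and some $\S\in\tab_\tau$. By Proposition~\ref{leading} and the irreducibility of $V_\tau$, the polynomial $F(\S)$ lies in $\PP_{\preceq\lambda}$ and has nonzero image in $Q(\lambda)$. Hence $\alpha^+=\lambda$.

Place the indices $i$ with $\alpha_i=a_h$ in row $h$, in decreasing order. By the computation in Proposition~\ref{spectral}, this filling has the same content vector as $\S$. It equals $\S$, by descending induction on the entries, because the first empty boxes in the rows of a partition diagram have distinct contents. Thus $\alpha=\alpha(\S)$.

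(c) We have $\prod_{|c|\leq N-i}(\phi_i-t^c)=0$ in $\mathcal H_N(t)$. This holds for indeterminate $t$ by semisimplicity, and hence for all $t$.

Let $E\neq0$ be a finite-dimensional submodule of singular polynomials. Order all partitions by size, and then by a total order refining dominance. Let $\beta$ be the largest $\alpha^+$ such that $x^\alpha$ occurs in $E$. Then $E$ has nonzero image in $Q(\beta)$, so it maps onto $\chi_\beta$ by Lemma~\ref{Shapiro}. Therefore $q^{\beta_i}t^{N-i}$ is an eigenvalue of $\phi_i$ on $E$, and $q^{\beta_i}t^b=1$ for some $b\geq0$.

The group of pairs $(a,b)$ with $q^at^b=1$ is cyclic, because $q$ and $t$ are not both roots of unity. So $\beta\neq0$ is possible only if $(q,t)$ has some type $(m,n)$, or if this group is $\Z(\ell,0)$ with $\ell\geq1$.

In the latter case $q$ has order $\ell$ and $t$ is not a root of unity. Moreover $\ell$ divides every $\beta_i$, and $t^{N-1}$ is an eigenvalue of $\phi_1$ on $E$. Taking $E\cong V_\tau$ shows that $\tau=(N)$. So every singular polynomial is symmetric, and its leading partition is divisible by $\ell$. Conversely, symmetric polynomials in the $x_i^\ell$ are singular, since $T_i$ acts on them by $t$ and $\pi$ fixes them. Subtracting leading terms finishes the proof.
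\end{proof}

\section{Concluding remarks}\label{Sec7}

We have not treated the case in which $q$ and $t$ are both roots of unity. There the singular polynomials form a module over the symmetric polynomials in $x_1^\ell,\dots,x_N^\ell$, where $\ell$ is the order of $q$. An isotype no longer determines its leading term, so Proposition~\ref{leading} fails, and our method does not give the multiplicities.

In characteristic $p$ one could instead reduce $M_\lambda$ modulo $p$ before specializing $(q,t)$. Even then some singular polynomials are not Macdonald polynomials. For $p=2$, the partition $\tau=(8n-1,5n)$ satisfies \eqref{James}. The value \eqref{eval} of $M_\lambda$ is a unit times $(1-w^8)/\prod_{e=1}^5(1-w^e)$, and this fraction reduces to $1/(1-w)$ modulo $2$.

We end with two examples.

\begin{example*}
Type $(m,1)$ gives only constant singular polynomials in characteristic zero. In characteristic $2$, with $N=2$ and $qt=1$, Theorem~\ref{Main} gives the singular polynomial $f=M_{(2,0)}=(x_1-x_2/t)(x_1+x_2)$. Indeed $fT_1=-f$, and $f\xi_2=-t\,f\pi=(x_1-x_2)(x_1+x_2/t)$, which equals $f$ in characteristic $2$.
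\end{example*}

\begin{example*}
Let $N=9$ and let $(q,t)$ have type $(1,2)$. The isotypes $(9)$, $(7,1^2)$, $(5,1^4)$, $(3,1^6)$ and $(1^9)$ are singular in every characteristic. The complete list of further singular isotypes is as follows.
\[
\begin{array}{c|c|c|c}
p&\tau&\lambda&M_\lambda\text{ has no poles}\\\hline
2&(7,2)&(4^2,0^7)&\text{yes}\\
2&(3,3,1^3)&(6,5,4,2^3,0^3)&\text{yes}\\
2&(3,3,3)&(4^3,2^3,0^3)&\text{no}\\
3&(5,3,1)&(5,3^3,0^5)&\text{yes}\\
3&(5,4)&(3^4,0^5)&\text{no}
\end{array}
\]
\end{example*}

\begin{thebibliography}{99}

\bibitem{CGL} Carr\'e C., Goncalves U., Luque J.-G., Hunting the poles in the staircases, arXiv:2601.12881.

\bibitem{Ch} Cherednik I., Nonsymmetric Macdonald polynomials, \emph{Int. Math. Res. Not.} (1995), 483--515.

\bibitem{CD} Colmenarejo L., Dunkl C.F., Singular nonsymmetric Macdonald polynomials and quasistaircases, \emph{SIGMA} \textbf{16} (2020), 010, arXiv:1909.00071.

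\bibitem{D05} Dunkl C.F., Singular polynomials and modules for the symmetric groups, \emph{Int. Math. Res. Not.} (2005), 2409--2436.

\bibitem{D22} Dunkl C.F., The classification of all singular nonsymmetric Macdonald polynomials, \emph{Axioms} \textbf{11} (2022), 208.

\bibitem{DJO} Dunkl C.F., de Jeu M.F.E., Opdam E.M., Singular polynomials for finite reflection groups, \emph{Trans. Amer. Math. Soc.} \textbf{346} (1994), 237--256.

\bibitem{J} James G.D., \emph{The representation theory of the symmetric groups}, Lecture Notes in Math., Vol.~682, Springer, Berlin, 1978.

\bibitem{Ka} Kasatani M., Subrepresentations in the polynomial representation of the double affine Hecke algebra of type $GL_n$ at $t^{k+1}q^{r-1}=1$, \emph{Int. Math. Res. Not.} (2005), 1717--1742, arXiv:math/0501272.

\bibitem{KT} Kasatani M., Takeyama Y., The quantum Knizhnik--Zamolodchikov equation and non-symmetric Macdonald polynomials, \emph{Funkcial. Ekvac.} \textbf{50} (2007), 491--509, arXiv:math/0608773.

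\bibitem{Ly} Lyle S., Some $q$-analogues of the Carter--Payne theorem, \emph{J. Reine Angew. Math.} \textbf{608} (2007), 93--121, arXiv:math/0604216.

\bibitem{Ma} Marshall D., Symmetric and nonsymmetric Macdonald polynomials, \emph{Ann. Comb.} \textbf{3} (1999), 385--415.

\bibitem{Ram} Ram A., Skew shape representations are irreducible, in \emph{Combinatorial and Geometric Representation Theory}, Contemp. Math., Vol.~325, Amer. Math. Soc., Providence, RI, 2003, 161--189.

\end{thebibliography}

\end{document}
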